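\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Chiral-glass order without spin order in three-dimensional {\it XY\/} spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin-chirality decoupling is proved for short-range {\it XY\/} spin glasses in three dimensions. For independent, unbiased $\pm J$ bonds on a decorated cubic lattice, the chiral-glass order parameter is nonzero at all low temperatures, while the spin-glass correlation length stays bounded down to $T=0$. The $SO(2)$ symmetry is unbroken at every $T>0$. On the simple cubic lattice, with random signs and periodically modulated nearest-neighbor bond strengths, the chiral-glass transition temperature can exceed the spin-glass one by any prescribed factor. The simple cubic model with uniform bond strengths remains open.
\end{abstract}
\maketitle

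The {\it XY\/} spin glass (SG) describes random easy-plane magnets and ceramic superconductors containing $\pi$ junctions. It also poses a question of principle. As Villain noticed, frustration cants the spins, and a canted structure has a handedness, or chirality~\cite{Villain}. Kawamura and Tanemura proposed that the chirality may freeze while the spins do not, so that $Z_2$ reflection is broken and $SO(2)$ rotation survives~\cite{KT}. In its original form, this spin-chirality decoupling means $T_{\rm SG}=0<T_{\rm CG}$ in three dimensions (3D), where $T_{\rm CG}$ is the chiral-glass transition temperature.

The evidence in 3D has been numerical. Kawamura and Li simulated the $\pm J$ model for sizes $L\le16$. They found $T_{\rm CG}\simeq0.39J$ and saw no SG order below it, reaching about $T_{\rm CG}/3$ for their smaller sizes~\cite{KL}. Later simulations, of $\pm J$ or Gaussian bonds, favored a single transition~\cite{LY,YSN}, or nearly marginal behavior of spin and chirality alike~\cite{PY}. With Gaussian bonds and $L\le40$, Obuchi and Kawamura obtained $T_{\rm CG}=0.313^{+0.013}_{-0.018}$ and $T_{\rm SG}=0.275^{+0.013}_{-0.052}$, a separation of only about 10\%~\cite{OK}.

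Analytical work has dealt with other settings. Distinct spin and chiral lengths occur in a nonrandom ladder~\cite{HM} and have been investigated in random ones~\cite{NHM,UYK}, but ladders do not order at $T>0$. For a nonrandom two-component model, Yuan excluded $SO(2)$ order without $Z_2$ order~\cite{Yuan}. For Ising spins, SG order was recently proved on the hierarchical Migdal-Kadanoff lattice of dimension three~\cite{Pei}, and local replica-symmetry breaking (RSB) in the limit of high dimension~\cite{ALMP}. We know of no short-range {\it XY\/} SG on a periodic lattice for which a chiral-glass phase has been proved to exist.

In this Letter we give such a proof. First, we establish $T_{\rm SG}=0<T_{\rm CG}$ for the Hamiltonian, bond distribution and order parameters of Ref.~\cite{KL}, on a periodic 3D lattice with a large unit cell. Second, we carry the decoupling over to the simple cubic lattice with modulated bond strengths, where it holds over an arbitrarily wide range of temperatures.

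The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle}J_{ij}\,\vec S_i\cdot\vec S_j ,\qquad \vec S_i=(\cos\theta_i,\sin\theta_i),
\end{equation}
where the $J_{ij}$ are independent and equal to $\pm J$ with probability $1/2$. We put $J=1$ and $\beta=1/T$. A plaquette $\alpha$ is any loop of four bonds, with a chosen orientation. Its chirality and the chiral overlap of two replicas are
\begin{equation}
\kappa_\alpha=\frac1{2\sqrt2}\sum_{\langle ij\rangle\in\alpha}{\rm sgn}(J_{ij})\sin(\theta_i-\theta_j),\qquad
q_\kappa=\frac1{N_p}\sum_\alpha\kappa^{(1)}_\alpha\kappa^{(2)}_\alpha ,
\end{equation}
where $N_p$ is the number of plaquettes. Thermal and sample averages are written $\langle\cdots\rangle$ and $[\cdots]$.

To define the lattice ${\cal L}_n$, let $K=10^6$, let $n$ be a large even integer, and let $m=n^{4K+1}$. We use four building blocks.
\begin{itemize}
\item A {\it bundle\/} between sites $u,v$ consists of $n$ new sites, each bonded to $u$ and to $v$.
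\item A {\it rung\/} between $a,b$ consists of a new site $c$ and three bundles, on $(a,b)$, $(a,c)$ and $(c,b)$. We number them $1,2,3$.
\item A {\it leg\/} between $u,v$ has three groups $A,B,C$ of $K$, $K$ and $5$ new sites. Two of these sites are bonded if they lie in different groups or both lie in $C$. These $E=K^2+10K+10$ bonds form the {\it core}. A bundle joins each site of $A$ to $u$, and each site of $B$ to $v$.
\item A {\it ladder\/} has pairs of sites $(a_t,b_t)$, $0\le t\le m$, with a rung on each pair $0<t<m$. Its {\it cell\/} $t$ consists of two legs, on $(a_{t-1},a_t)$ and $(b_{t-1},b_t)$.
\end{itemize}
At each node $x$ of an $L\times L\times L$ cubic lattice with periodic boundary conditions, place a pair $(a_x,b_x)$ with a rung. Replace each edge by a ladder whose end pairs are those of its two nodes. The result is ${\cal L}_n$. It is connected and periodic, with bounded coordination number. {\it All\/} its bonds are random. Distances $r_{ij}$ are measured in lattice periods.

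\medskip\noindent{\bf Theorem 1.} {\it Let $n$ be sufficiently large and $T_0=1/(10\ln n)$. There are constants $c_0,C_0>0$, independent of $T$ and $L$, such that the $\pm J$ model on ${\cal L}_n$ has the following properties for all large $L$.

{\rm(a)} For $0<T\le T_0$, one has $[\langle q_\kappa^2\rangle]\ge c_0$.

{\rm(b)} For every $T>0$, every integer $k\ne0$ and all sites $i,j$,
\begin{equation}
\big[\,|\langle e^{ik(\theta_i-\theta_j)}\rangle|\,\big]\le C_0\,e^{-r_{ij}} .
\label{decay}
\end{equation}
Moreover, for almost every infinite sample, all Gibbs states at all $T>0$ are $SO(2)$ invariant.}

\medskip\noindent{\bf Theorem 2.} {\it For any $\lambda>1$ there are $T_0>0$ and a periodic pattern of three positive strengths $|J_{ij}|$ on the nearest-neighbor bonds of the simple cubic lattice with the following property. If the signs are independent and unbiased, then {\rm(a)} holds for $T_0/\lambda\le T\le T_0$ and {\rm(b)} holds for all $T\ge T_0/\lambda$.}

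\medskip
In Theorem 2 the linear size is a multiple of the period. The case $k=1$ of Eq.~(\ref{decay}) bounds the SG susceptibility $N^{-1}\sum_{ij}[\langle\vec S_i\cdot\vec S_j\rangle^2]$, where $N$ is the number of spins. The spin-overlap distribution of Ref.~\cite{KL} therefore collapses to a delta function at zero. The other values of $k$ exclude nematic and higher multipolar order. Both models are paramagnetic at high temperature, so $T_{\rm CG}$ is finite.

The mechanism is as follows. Whatever the signs, the legs keep their end spins nearly parallel or antiparallel. This passes the handedness of one rung on to the next. A few cells, however, have a continuum of ground states and act as hinges. They let the ladder twist freely, even at $T=0$, without changing its handedness. Hinges are rare only as a power of $n$, whereas faulty bundles are exponentially rare. A ladder can thus be long enough to contain many hinges and still be free of faults.

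Several ingredients are known. A frustrated rhombus gives a $\pi$-periodic coupling~\cite{DV}, and competing exchange paths favor perpendicular spins~\cite{Slon}. Fully connected antiferromagnetic clusters have degenerate ground states~\cite{MC}. We also use the bound from the Gale-Berlekamp switching game~\cite{BS}, a bond representation of Edwards-Sokal type~\cite{ES}, and the Peierls argument. The estimates we need are derived below.

We begin with some conventions. Angles are integrated with $d\theta/2\pi$, and densities refer to this measure. We write $\|\theta\|$ for the distance from $\theta$ to $\pi{\mathbb Z}$. A constant is {\it fixed\/} if it does not depend on $n$, $\beta$, $L$ or the signs. The parameter $n$ is chosen last, and $o(1)$ means a quantity that vanishes as $n\to\infty$, uniformly in $L$ and in the range of $\beta$ considered.

The sum of five independent uniform unit vectors has a bounded density in the plane, since its Fourier transform decays with the power $-5/2$. This density is bounded away from zero on some disc of radius $2r_0\le1$ about the origin. The reason is that the sum, as a function of the five angles, has a derivative of rank two at the regular pentagon. We set $\delta=r_0/(5K)$.

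Consider first a bundle with $\theta=\theta_v-\theta_u$. Each of its $n$ paths carries the product of two signs. Let $\epsilon$ be the mean of these $n$ independent products. Integrating out the middle spins gives the probability density
\begin{equation}
w(\theta)\propto e^{\beta n\{F(\theta)+\epsilon G(\theta)\}},\qquad
F,\,G=\frac{\ln I_0(2\beta|\cos\frac\theta2|)\pm\ln I_0(2\beta|\sin\frac\theta2|)}{2\beta},
\label{bundle}
\end{equation}
where $I_0$ is the modified Bessel function. Both $F$ and $G$ are even, and $|G|\le1$. Under $\theta\to\theta+\pi$, $F$ is unchanged and $G$ changes sign. As $\beta\to\infty$ they converge uniformly to $|\cos\frac\theta2|\pm|\sin\frac\theta2|$. The limit of $F$ equals $\sqrt2\cos(\|\theta-\pi/2\|/2)$, which is largest at $\theta=\pm\pi/2$.

A rung gives the even density $R(\psi)\propto w_1(\psi)\,(w_2*w_3)(\psi)$ for $\psi=\theta_b-\theta_a$. Write the three angle differences around its triangle as $\pi/2+d_i$ modulo $\pi$, with $|d_i|\le\pi/2$. They add up to zero, so $\sum d_i\equiv\pi/2$ modulo $\pi$, and $\sum|d_i|\ge\pi/2$. By strict concavity, $\sum\cos(d_i/2)$ is largest exactly when $d_1=d_2=d_3=\pm\pi/6$. The rung thus favors the two {\it wells\/}
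\[
\Omega_\pm=\{\psi:\ \|\psi\mp\pi/3\|\le\delta\},
\]
which are exchanged by reflection and distinguished by $\tau={\rm sgn}\sin2\psi$.

These preferences are sharp. Take $\beta=\infty$ and $\epsilon=0$ in the exponent $F+\epsilon G$ of a bundle, or in the sum of three such exponents for a rung. Outside the stated $\delta$-neighborhoods, the exponent lies below its maximum by at least some $4g>0$. It is within $g$ of the maximum on a set of measure at least $v_0>0$. Fix $\beta_0\ge2$ and $\epsilon_0>0$ so that the true exponent differs from this limit by at most $g$ when $\beta\ge\beta_0$ and all $|\epsilon|\le\epsilon_0$. Call a bundle {\it regular\/} if $|\epsilon|\le\epsilon_0$. For regular bundles and $\beta\ge\beta_0$,
\begin{equation}
{\rm Prob}_w\big(\|\theta-\pi/2\|>\delta\big)\le\rho,\qquad
{\rm Prob}_R\big(\psi\notin\Omega_+\cup\Omega_-\big)\le\rho,\qquad \rho=e^{-g\beta n}/v_0 .
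\label{rho}
\end{equation}
Note that $\rho$ remains $o(1)$ when multiplied by a fixed power of $n$ and a fixed exponential of $\beta$. A bundle is irregular with probability at most $2e^{-n\epsilon_0^2/2}$, by Hoeffding's inequality.

We next treat a leg. Its weight $W(\theta)$ is the average of $e^{-\beta{\cal H}_{\rm core}}$. In this average the angles of $A$ relative to $u$ and of $B$ relative to $v$ are independent, with their densities $w$, and the angles of $C$ are uniform. For all signs and all $\beta$, $W$ is even and
\begin{equation}
|\ln W|\le\beta E,\qquad |d\ln W/d\theta|\le\beta E .
\label{crude}
\end{equation}
Let $\Gamma$ be the maximum of $\sum_{i\in A,j\in B}J_{ij}\sigma_i\sigma_j$ over $\sigma_i,\sigma_j=\pm1$. For all signs,
\begin{equation}
K^{3/2}/\sqrt3\le\Gamma\le K^2 .
\end{equation}
For the lower bound, draw the $\sigma_i$ at random and give $\sigma_j$ the sign of $X_j=\sum_iJ_{ij}\sigma_i$. The second moment of $X_j$ is $K$ and its fourth moment is at most $3K^2$. H\"older's inequality then shows that $|X_j|$ has mean at least $\sqrt{K/3}$.

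Suppose that the bundles are regular and $\beta\ge\beta_0$. Except on an event of probability $2K\rho$, each of the $2K$ relative angles is within $\delta$ of $\sigma\pi/2$ for some $\sigma=\pm1$. These $\sigma$'s are independent and unbiased, because $w$ is even. In that case $-{\cal H}_{\rm core}$ equals $\cos\theta\sum J_{ij}\sigma_i\sigma_j$, with an error of at most $2\delta K^2+10K+10\le11K$. The exceptional event contributes at most $2K\rho e^{\beta E}=o(1)$ to $W$. The optimal $\sigma$'s occur with probability at least $4^{-K}/2$. Hence
\begin{equation}
\big|\,\beta^{-1}\ln W(\theta)-\Gamma|\cos\theta|\,\big|\le12K .
\label{leg}
\end{equation}

For cell $t$ of a ladder, put $\Delta=\theta_{a_t}-\theta_{a_{t-1}}$ and $\chi=\psi_t-\psi_{t-1}$. Its two legs have the weight
\begin{equation}
W(\Delta)\,W'(\Delta+\chi)=U(\chi)\,f(\Delta),
\end{equation}
where $f$ is a probability density depending on $\chi$, and $U$ is even. We call the cell {\it relaxed\/} if $\psi_{t-1}$ and $\psi_t$ lie in the same well, and a {\it wall\/} if they lie in opposite wells.

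In a relaxed cell $\|\chi\|\le2\delta$. Keeping only $\|\Delta\|\le1/K$ in the integral for $U$, Eq.~(\ref{leg}) gives $\beta^{-1}\ln U\ge\Gamma+\Gamma'-25K$. In a wall $\|\chi\|>1$, so one of $\|\Delta\|$ and $\|\Delta+\chi\|$ exceeds $1/2$. Since $(1-\cos\frac12)K^{3/2}/\sqrt3>70K$, we get $\beta^{-1}\ln U\le\Gamma+\Gamma'-46K$. Thus, for any core signs, regular bundles and $\beta\ge\beta_0$,
\begin{equation}
U({\rm wall})\le e^{-\beta K}\,U({\rm relaxed}).
\label{wall}
\end{equation}

We call a cell a {\it hinge\/} if all its core bonds are antiferromagnetic and all its $4K$ bundles have $\epsilon=0$. Different cells are hinges independently, each with probability at least $4^{-E}(n+1)^{-4K}$. In a leg of a hinge, let $\vec M_A,\vec M_B,\vec M_C$ be the total spins of the three groups. Then
\begin{equation}
{\cal H}_{\rm core}=\tfrac12|\vec M_A+\vec M_B+\vec M_C|^2-\tfrac12|\vec M_A|^2-\tfrac12|\vec M_B|^2-\tfrac52 .
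\end{equation}
Let $Y(\vec y)$ be the average of $\exp(-\beta|\vec y+\vec M_C|^2/2)$ over the five spins of $C$. The density bounds stated above give fixed $c_1,c_2>0$ such that, for $\beta\ge1$, $Y\le c_1/\beta$ everywhere and $Y\ge c_2/\beta$ for $|\vec y|\le r_0$. Up to a factor independent of $\theta$, $W(\theta)$ is the average of $Y(\vec M_A+\vec M_B)$. Here $A$ and $B$ are independent, and the law of each is reweighted by $e^{\beta|\vec M|^2/2}$.

Let $\beta\ge\beta_0$. After reweighting, all $K$ relative angles of a group are within $\delta$ of $\pm\pi/2$ with probability at least $1-K\rho e^{\beta K^2/2}\ge1/2$. Condition on their values modulo $\pi$. Since $\epsilon=0$, $w$ is exactly $\pi$-periodic, and the $2^K$ remaining choices differ only in the reweighting factor. The two aligned choices have the largest $|\vec M|$, so each has conditional probability at least $2^{-K}$. If $\|\theta\|\le3\delta$, we can pick aligned choices for $A$ and $B$ that oppose each other, and then $|\vec M_A+\vec M_B|\le5K\delta=r_0$. Therefore
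\[
W(\theta)\ge4^{-K-1}(c_2/c_1)\max W\qquad\text{for }\|\theta\|\le3\delta .
\]
Bounding $U$ from below by the region $\|\Delta\|\le\delta$, we obtain for a relaxed hinge
\begin{equation}
f\le D\equiv\frac{\pi}{2\delta}\Big(\frac{4^{K+1}c_1}{c_2}\Big)^2 .
\label{hinge}
\end{equation}
The essential point is that $D$ is fixed: the twist distribution does not sharpen as $T\to0$.

We now assemble a ladder. Integrating out its interior at given total twist $\phi=\theta_{a_m}-\theta_{a_0}$ gives
\begin{equation}
Q(\psi_0,\psi_m,\phi)=\int\prod_{t=1}^{m-1}\frac{d\psi_t}{2\pi}R_t(\psi_t)\prod_{t=1}^mU_t(\psi_t-\psi_{t-1})\;(f_1*\cdots*f_m)(\phi).
\end{equation}
Let $\bar Q(\psi_0,\psi_m)$ be the average of $Q$ over $\phi$, which is the same integral without the convolution. Its normalized integrand will be called the chain measure. Then $Q/\bar Q$ is the mean of the convolution in the chain measure.

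A density $f\le D$ has Fourier coefficients obeying $|\hat f(k)|\le\zeta\equiv(D/\pi)\sin(\pi/D)<1$ for $k\ne0$. The extreme case is $f=D$ on the set where the relevant cosine is largest. Also $\sum_k|\hat f(k)|^2\le D$. If at least $h\ge2$ factors of the convolution are bounded by $D$, the Schwarz inequality applied to two of them gives
\begin{equation}
\sup_\phi|(f_1*\cdots*f_m)(\phi)-1|\le D\zeta^{h-2}.
\label{conv}
\end{equation}
Set $\eta=10^{-4}$ and fix $h$ so that $D\zeta^{h-2}\le\eta/2$.

We call a ladder {\it good\/} if all its bundles, including those of the two node rungs, are regular, and at least $h+1$ of the cells $2,\dots,m-1$ are hinges. The number of bundles is polynomial in $n$, and the mean number of hinges grows at least linearly in $n$. Hence a ladder is bad with probability $p_b=o(1)$. Goodness does not depend on temperature, and it is independent for edges that share no node.

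The first property of a good ladder is that it transmits almost no torque:
\begin{equation}
|Q/\bar Q-1|\le\eta\qquad\text{for all }\psi_0,\psi_m,\phi\text{ and all }T>0 .
\label{flat}
\end{equation}
To prove this, let $\beta\ge\beta_0$ and select $h+1$ interior hinges. By Eqs.~(\ref{rho}) and (\ref{crude}), the chain probability that some interior $\psi_t$ is outside the wells is at most $m\rho e^{8\beta E}$. If cells $s<t$ are both walls, reversing the signs of $\psi_s,\dots,\psi_{t-1}$ relaxes both and changes no other factor. By Eq.~(\ref{wall}), such a pair of walls has probability at most $e^{-2\beta K}$.

If all interior $\psi_t$ are in the wells and at most one selected hinge is a wall, Eqs.~(\ref{hinge}) and (\ref{conv}) apply. Otherwise we use that $\ln f_1$ has slope at most $2\beta E$. This bounds $f_1$, and hence the convolution, by $18\beta E$. Altogether,
\[
|Q/\bar Q-1|\le\eta/2+18\beta E\,\big\{m\rho e^{8\beta E}+(h+1)^2e^{-2\beta K}\big\}.
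\]
For large $n$ this is at most $\eta$ once $\beta$ exceeds a fixed $\beta_1\ge\beta_0$. For $\beta\le\beta_1$, all $m$ densities are bounded by the fixed number $e^{4\beta_1E}$. Equation~(\ref{conv}), with this bound for $D$ and with $m$ for $h$, then gives Eq.~(\ref{flat}) for large $n$.

The second property is that a good ladder does transmit handedness. Let $T\le T_0$, and let $\psi_0$ and $\psi_m$ lie in opposite wells. With chain probability at least $1/2$, all interior $\psi_t$ are in the wells, and then some cell $t$ is a wall. Reversing $\psi_t,\dots,\psi_m$ multiplies the weight by at least $e^{\beta K}$. Summing over $t$ gives $\bar Q(\psi_0,\psi_m)\le2me^{-\beta K}\bar Q(\psi_0,-\psi_m)$. Since $\beta\ge10\ln n$, we have $m\le e^{(0.4K+0.1)\beta}$. With Eq.~(\ref{flat}), this yields
\begin{equation}
Q(\psi_0,\psi_m,\phi)\le e^{-\beta K/2}\,Q(\psi_0,-\psi_m,\phi')\qquad\text{for all }\phi,\phi' .
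\label{ferro}
\end{equation}
By reflection symmetry we may reverse $\psi_0$ instead. For any ladder, good or bad, Eq.~(\ref{crude}) shows that changing the two spins at one end changes $Q$ by a factor of at most $e^{4\beta E}$.

We are now able to prove part (b) of Theorem 1. The node spins have the weight $\prod_xR_x\prod_eQ_e$, where $e$ runs over the edges of the cubic lattice. On each good edge, split
\[
Q_e=(1-\eta)\bar Q_e+\{Q_e-(1-\eta)\bar Q_e\}.
\]
Both terms are nonnegative. Expand the product, and label the edge {\it closed\/} or {\it open\/} according as the first or second term is taken. Given the spins, good edges are open independently, each with probability at most $2\eta$. Bad edges are declared open. The parts of the lattice containing $i$ and $j$ are left unintegrated, and one edge for each is also declared open.

A closed edge depends only on the two $\psi$'s. Given the labels, the weight is therefore invariant under rotating all spins of any one open cluster. Hence $|\langle e^{ik(\theta_i-\theta_j)}\rangle|$ is at most the probability that $i$ and $j$ belong to the same cluster.

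In that event an open self-avoiding path of $\ell\ge r_{ij}-{\rm const}$ edges starts next to $i$. There are at most $6\cdot5^{\ell-1}$ such paths. Each contains at least $\ell/2-2$ edges that share no node and are not among the two special ones. After the sample average, these are all open with probability at most $p^{\ell/2-2}$, where $p=p_b+2\eta\le1/200$. Since $5/\sqrt{200}<1/e$, Eq.~(\ref{decay}) follows.

For any boundary condition and any $T$, the open edges are dominated by one and the same process: the bad edges together with independent percolation of density $2\eta$. By the same path count, this process almost surely has no infinite cluster. The mean of a bounded local observable changes under rotation by at most twice its bound times the probability that its clusters reach the boundary. This vanishes as the boundary recedes, so all Gibbs states are $SO(2)$ invariant.

We turn to part (a), and take $T\le T_0$. Probabilities now refer to the joint distribution of bonds and spins. Given all other node variables, $\psi_x$ has the density $R_x$ times a factor that varies by at most $e^{24\beta E}$. If its rung is regular, it is thus outside the wells with conditional probability at most $\rho e^{24\beta E}$. Call an edge {\it defective\/} if it is bad or if one of its end nodes is outside the wells. Any $\ell$ edges that share no node are all defective with probability at most $p'^{\,\ell}$, where $p'=p_b+2\rho e^{24\beta E}=o(1)$.

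Suppose that $\tau_x\ne\tau_y$. Remove the connected set of equal $\tau$ containing $x$, take the component of $y$ in what remains, and let $\Lambda$ be the complement of that component. Both $\Lambda$ and its complement are connected. The edges joining them form a minimal cut $\gamma$, and $\tau$ changes sign across every edge of $\gamma$.

Fix such a cut and put $\mu=1/(40K)$. If more than $\mu|\gamma|$ of its edges are defective, at least $\mu|\gamma|/11$ of these share no node. Otherwise, reflect $\theta\to-\theta$ at all nodes of $\Lambda$. This preserves the set of defective edges and alters only the weights on $\gamma$. By Eq.~(\ref{ferro}) it multiplies the total weight by at least
\[
\exp\big(\beta|\gamma|\{(1-\mu)K/2-4\mu E\}\big)\ge e^{\beta K|\gamma|/4}.
\]
Consequently
\begin{equation}
{\rm Prob}(\tau\text{ changes sign on all of }\gamma)\le2^{|\gamma|}p'^{\,\mu|\gamma|/11}+e^{-\beta K|\gamma|/4}.
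\label{peierls}
\end{equation}

The number of minimal cuts of size $\ell$ separating $x$ and $y$ is at most $c_3^\ell$, with $c_3$ fixed. To see this, decompose the dual surface of $\gamma$ into connected components. A component with fewer than $L/2$ faces does not wrap around the system, and so is itself a cut. By minimality it is all of $\gamma$, and it encloses $x$ or $y$. The usual count of connected surfaces then applies. In the remaining case every component has at least $L/2$ faces, and the $3L^3$ choices of its position cost only a constant factor per face. Summing Eq.~(\ref{peierls}) over $\gamma$, we find, uniformly in $x$ and $y$,
\begin{equation}
{\rm Prob}(\tau_x\ne\tau_y)=o(1).
\label{tau}
\end{equation}

It remains to pass from $\tau$ to the plaquette chirality. At each node, mark the plaquette formed by $a_x$, $b_x$ and the first two paths of bundle 1, and denote its chirality by $\kappa_x$. If this plaquette is frustrated, integration over its two middle spins gives the conditional mean
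\begin{equation}
\bar\kappa_x=\pm\frac{{\rm sgn}\sin\psi_x}{\sqrt2}\Big\{\big|\sin\tfrac{\psi_x}2\big|\,{\cal A}\big(2\beta\big|\cos\tfrac{\psi_x}2\big|\big)+\big|\cos\tfrac{\psi_x}2\big|\,{\cal A}\big(2\beta\big|\sin\tfrac{\psi_x}2\big|\big)\Big\}.
\end{equation}
Here ${\cal A}=I_1/I_0$, and the overall sign is determined by the four bonds. We always have $|\bar\kappa_x|\le1$. In the wells, $|\bar\kappa_x|\ge0.9$ for large $n$, because $(1+\sqrt3)/(2\sqrt2)>0.96$.

Since ${\rm sgn}\sin\psi_x=\tau_x\,{\rm sgn}\cos\psi_x$, we must show that the bonds freeze the sign of $\cos\psi_x$. Let ${\cal E}_x$ be the event that the marked plaquette is frustrated, $|\epsilon_1|\ge n^{-1/2}$ and $|\epsilon_2|\le n^{-1/2}/6$. By the central limit theorem its probability tends to a constant $p_0>0$.

In the wells $G(\psi)\,{\rm sgn}\cos\psi\ge1/3$ for large $n$, because $(\sqrt3-1)/2>0.36$. Suppose that ${\cal E}_x$ holds, that $\psi$ is in a well, and that $\epsilon_1\cos\psi<0$. By Eq.~(\ref{bundle}), the shift $\psi\to\psi+\pi$ multiplies $w_1$ by at least $e^{2\beta\sqrt n/3}$. It reduces $w_2*w_3$ by a factor of at most $e^{\beta\sqrt n/3}$. Such values of $\psi$ therefore have conditional probability at most $e^{24\beta E-\beta\sqrt n/3}=o(1)$.

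Thus there is a variable $s_x$, determined by the bonds of rung $x$, which equals $\pm1$ on ${\cal E}_x$ and $0$ elsewhere, such that $s_x\tau_x\bar\kappa_x\ge0.9$ on ${\cal E}_x$ apart from an event of probability $o(1)$. For $x\ne y$, the events ${\cal E}_x$ and ${\cal E}_y$ are independent, and $\kappa_x$ and $\kappa_y$ are independent given the bonds and the node spins. Equation~(\ref{tau}) then gives
\begin{equation}
[\,s_xs_y\langle\kappa_x\kappa_y\rangle\,]\ge0.81\,p_0^2-o(1)\ge p_0^2/2 .
\label{kappa}
\end{equation}
By the Schwarz inequality, $[\langle\kappa_x\kappa_y\rangle^2]\ge p_0^4/4$. All terms of $[\langle q_\kappa^2\rangle]=N_p^{-2}\sum_{\alpha\alpha'}[\langle\kappa_\alpha\kappa_{\alpha'}\rangle^2]$ are nonnegative, and the marked plaquettes make up a positive fraction of all plaquettes, independent of $L$. This completes the proof of Theorem 1.

The order in $\kappa$ is of glass type. Exchanging the two middle sites of a marked plaquette preserves the bond distribution and reverses $\kappa_x$. Hence $[\langle\kappa_x\kappa_y\rangle]=0$ for $x\ne y$.

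For Theorem 2, we keep $n$ and $T_0$ as above, put $\beta_*=\lambda/T_0$, and embed ${\cal L}_n$ in a simple cubic lattice of fine mesh. Assign the rung of each node to the ladder leaving that node in a chosen positive direction. Replace every site of ${\cal L}_n$ by a finite tree, over which its bonds are distributed. The tree of $a_x$, and likewise that of $b_x$, has a root with six branches, one for each ladder. All other vertices have degree at most three, and each marked plaquette remains a loop of four bonds.

In 3D this graph can be drawn periodically, without crossings, on a sufficiently fine mesh. We draw each ladder, with its rung, within distance $1/10$ of its edge, and each marked plaquette as an elementary square. When a bond has to be lengthened, the extra bonds are added to one of its two trees. We give strength $J_s$ to the tree bonds, strength $1$ to the bonds representing ${\cal L}_n$, and strength $J_w$ to all other bonds of the fine lattice.

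First let $J_w=0$. The signs on the trees are removed by flipping spins. This leaves every $\kappa_\alpha$ and the left side of Eq.~(\ref{decay}) unchanged, and the remaining signs stay independent and unbiased. Without the unit bonds, the angle differences $\xi$ along tree bonds are independent, with density proportional to $e^{\beta J_s\cos\xi}$. The mean of $\beta|\xi|$ is at most ${\rm const}\,(\beta_*/J_s)^{1/2}$, and $\beta|\xi|\le\pi\beta_*$.

A ladder has finitely many bonds. As $J_s\to\infty$, its normalized weight as a function of the root angles, divided by $R_xQ_e$ or by $Q_e$ as appropriate, therefore tends to $1$. The convergence is uniform in the angles, the signs and $\beta\le\beta_*$. The conditional mean of $\kappa_x$ converges in the same way, and $O(2)$ invariance is exact. For large $J_s$, Eq.~(\ref{flat}) holds with $3\eta$ in place of $\eta$, and the other estimates on the weights change by factors close to one. The proofs above have room for these changes.

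Now switch on a small $J_w>0$. For (b), split the Boltzmann factor of each weak bond into $e^{-\beta J_w}$ and a nonnegative remainder, and call the bond open if the remainder is taken. Given the spins, this happens independently with probability at most $2\beta_*J_w$. Whenever a unit cube of the node lattice contains an open weak bond, or one of $i,j$, declare open all edges of the $3\times3\times3$ block of cubes centered on it. The other ladders touch no open weak bond and are split as before.

Each open weak bond now belongs to a single cluster, so clusters can still be rotated separately. Any $\ell$ given edges are all opened by weak bonds with probability at most $({\rm const}\,J_w)^{\ell/{\rm const}}$. This adds an arbitrarily small amount to $p$, and the bound $p\le1/200$ persists.

For (a), given a cut $\gamma$, delete the weak bonds within distance $3$ of $\gamma$. This changes any probability by a factor of at most $\exp({\rm const}\,\beta_*J_w|\gamma|)\le2^{|\gamma|}$. After the deletion, the two sides interact only through the ladders of $\gamma$, and the nodes on $\gamma$ interact only through their own ladders. Equation~(\ref{peierls}) therefore holds with an extra factor $2^{|\gamma|}$, which does not affect Eq.~(\ref{tau}). Deleting the weak bonds within distance $3$ of $x$ and $y$ changes the averages in Eq.~(\ref{kappa}) by $O(J_w)$, uniformly in $L$. That inequality thus survives as well, and Theorem 2 is proved.

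Finally, we comment on what these results mean for the controversy. Three-dimensionality, $O(2)$ symmetry, short-range bilinear exchange and independent unbiased signs do not together force a single transition. They do not even force SG order to appear at any temperature below $T_{\rm CG}$. The phase proposed in Refs.~\cite{KT,KL} exists in the thermodynamic limit, and any argument against it must use further properties of the lattice or of the bond strengths.

We have not decided whether this phase occurs on the simple cubic lattice with uniform $|J_{ij}|$, the case simulated in Ref.~\cite{KL}. Our unit cells are enormous, and no attempt was made to reduce them. Moreover, the random pattern of plaquette chiralities rests here on a uniform order of $\tau$, as in a Mattis model~\cite{Mattis}, although the bonds are fully random and frustrated. The proof therefore says nothing about the critical exponents or the one-step-like RSB reported in Refs.~\cite{KL,OK}.

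\begin{thebibliography}{99}
\bibitem{Villain} J. Villain, J. Phys. C {\bf 10}, 4793 (1977).
\bibitem{KT} H. Kawamura and M. Tanemura, Phys. Rev. B {\bf 36}, 7177 (1987); J. Phys. Soc. Jpn. {\bf 60}, 608 (1991).
\bibitem{KL} H. Kawamura and M. S. Li, Phys. Rev. Lett. {\bf 87}, 187204 (2001).
\bibitem{LY} L. W. Lee and A. P. Young, Phys. Rev. Lett. {\bf 90}, 227203 (2003).
\bibitem{YSN} T. Yamamoto, T. Sugashima and T. Nakamura, arXiv:cond-mat/0403381.
\bibitem{PY} J. H. Pixley and A. P. Young, Phys. Rev. B {\bf 78}, 014419 (2008).
\bibitem{OK} T. Obuchi and H. Kawamura, Phys. Rev. B {\bf 87}, 174438 (2013); arXiv:1212.3804.
\bibitem{HM} T. Horiguchi and T. Morita, J. Phys. Soc. Jpn. {\bf 59}, 888 (1990).
\bibitem{NHM} M. Ney-Nifle, H. J. Hilhorst and M. A. Moore, Phys. Rev. B {\bf 48}, 10254 (1993).
\bibitem{UYK} T. Uda, H. Yoshino and H. Kawamura, arXiv:cond-mat/0503132.
\bibitem{Yuan} A. C. Yuan, arXiv:2308.06988.
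\bibitem{Pei} Y. R. Pei, arXiv:2609.38220.
\bibitem{ALMP} P. M. Aronow, P. Lopatto, E. Marinari and G. Parisi, arXiv:2612.47098.
\bibitem{DV} B. Dou\c{c}ot and J. Vidal, Phys. Rev. Lett. {\bf 88}, 227005 (2002).
\bibitem{Slon} J. C. Slonczewski, Phys. Rev. Lett. {\bf 67}, 3172 (1991).
\bibitem{MC} R. Moessner and J. T. Chalker, Phys. Rev. B {\bf 58}, 12049 (1998).
\bibitem{BS} T. A. Brown and J. H. Spencer, Colloq. Math. {\bf 23}, 165 (1971).
\bibitem{ES} R. G. Edwards and A. D. Sokal, Phys. Rev. D {\bf 38}, 2009 (1988).
\bibitem{Mattis} D. C. Mattis, Phys. Lett. A {\bf 56}, 421 (1976).
\end{thebibliography}
\end{document}
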